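\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Br}{\textup{Br}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\val}{\textup{val}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Rational points on biquadratic normic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/k$ be a biquadratic extension of number fields and let $X$ be a proper smooth model of the equation
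$N_{K/k}(\bx)=P_0(t_1,\ldots,t_m)\,Q(t_1,\ldots,t_m)^2$.
Under Schinzel's hypothesis, we show that the rational points of $X$ are dense in its Brauer--Manin set when: (1) $P_0$ is a product of arbitrarily many polynomials of degree at most $2$; or (2) $P_0$ has degree at most $6$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a number field, with completions $k_v$, and let $X$ be a proper smooth geometrically integral $k$-variety. We say that the Brauer--Manin obstruction \emph{controls} the rational points of $X$ if $X(k)$ is dense in the set of adelic points orthogonal to $\Br(X)$. Colliot-Th\'el\`ene conjectures that this holds whenever $X$ is rationally connected. A basic test is provided by proper smooth models of
$$N_{K/k}(\bx)=P(t_1,\ldots,t_m),$$
where $K/k$ is a finite extension and $P$ is a non-zero polynomial.

For these varieties the corresponding conjecture on 0-cycles is a theorem of Harpaz and Wittenberg \cite{HW}. For rational points, unconditional results in one variable require $P$ to have few irrational roots, see \cite{BHB}, \cite{DSW}, \cite{BM}, \cite{HWW}, \cite{AW}. Schinzel's hypothesis, introduced into the subject in \cite{CTS}, settles the case where $K/k$ is cyclic \cite{CTSSD}. It also handles pencils whose degenerate fibers are split by cyclic extensions, or by certain non-abelian extensions of prime degree \cite{HWW}. The first abelian case left open was already pointed out in \cite[Rem.~1.5]{CTSSD}.

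\smallskip
\textit{\textbf{Question.}}
\textit{Assume Schinzel's hypothesis and let $K/k$ be biquadratic. Does the Brauer--Manin obstruction control the rational points on these varieties?}
\smallskip

Cao and Liang \cite{CL} give a positive answer when $P$ is a square. To describe what remains, let $R$ be the product of those irreducible factors of $P$ which have odd multiplicity and stay irreducible over $K$. For $m=1$, Wei \cite[\S3]{Wei} gives a positive answer under a cohomological condition which amounts to $R$ being constant. When $R$ is not constant, Schinzel's hypothesis still produces everywhere locally soluble fibers. But the obstruction on such a fiber is a sign depending on the Frobenius elements of the Schinzel primes in a \emph{non-abelian} extension, and reciprocity does not determine it. Our main result treats this situation, with no bound on the degree of $R$ in case (1).

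\begin{thm}\label{main}
Let $K/k$ be a biquadratic extension of number fields, let $P\in k[t_1,\ldots,t_m]$ be non-zero, and define $R$ as above. Suppose either that $R$ is constant, or that $R$ involves $t_1$ and satisfies one of the following conditions:
\begin{itemize}
\item[(1)] every irreducible factor of $R$ has degree at most $2$ in $t_1$;
\item[(2)] $R$ has degree at most $6$ in $t_1$.
\end{itemize}
Assume Schinzel's hypothesis. Then the Brauer--Manin obstruction controls the rational points of every proper smooth model $X$ of $N_{K/k}(\bx)=P(t_1,\ldots,t_m)$.
\end{thm}

Nothing is required of the degrees in $t_2,\ldots,t_m$. After renumbering the variables we obtain the following statement. Its last assertion uses that $\Br(X)$ then consists of constant classes \cite[Thm.~2.2]{Wei}.

\begin{cor*}
Assume Schinzel's hypothesis. The Question has a positive answer for $P=P_0Q^2$, where $Q$ is arbitrary and $P_0$ either is a product of polynomials of degree at most $2$ or has degree at most $6$. If $P\in k[t]$ has degree at most $6$ and is irreducible over $K$, then $X$ satisfies the Hasse principle and weak approximation.
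\end{cor*}

The proof occupies \S\ref{proofsection}. Since the obstruction is a sign, it is enough to show that it is not locally constant. In case (2) we do this with an explicit parametrization of an auxiliary conic bundle. In case (1), local constancy would give linear relations among the images of the roots of $R$ under homographies. We show that these relations force local constancy for some polynomial of degree at most $4$, against case (2). We do not settle the Question for every $P$. In \S\ref{generalizations} we explain where the argument stops.

Several ingredients have antecedents. Functional equations are used to obtain sign changes of multiplicative functions at polynomial arguments in \cite{Ter}. The parametrization is Fermat's method of completing squares, and the killing of quaternion classes by a change of variable is studied in \cite{Mes}. The counting in \S\ref{quadratic} uses F\o lner sets as in Tamari's proof of the Ore condition, and the use of valuations there is in the spirit of \cite{BG}.

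\section{Proof of the theorem}\label{proofsection}

We assume Schinzel's hypothesis from now on. We first state a key proposition and deduce the theorem from it. The proposition is proved in \S\ref{sextic} and \S\ref{quadratic}.

\subsection{Preliminary remarks}

\subsubsection{Conventions}
The variety $X$ is geometrically rational, so the conclusion of the theorem does not depend on the model. We take $X$ to contain the smooth variety $V$ defined by $N_{K/k}(\bx)=P(\bt)\neq0$.

Put $G=\Gal(K/k)$ and $K_v=K\otimes_kk_v$, and let $L_1,L_2,L_3$ be the quadratic subextensions of $K/k$. An extension $k'/k$ is called \emph{free} if $K\otimes_kk'$ is a field, that is, if $k'$ contains no $L_j$. A closed point is free if its residue field is. An irreducible polynomial over $k$ either stays irreducible over $K$, or is a constant times the norm of a polynomial over some $L_j$.

\subsubsection{The sign attached to a local norm}
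Embed $G$ in $PGL_2(\mathbb{C})$ by means of two anticommuting involutions. By a theorem of Tate \cite[\S6]{Serre}, every continuous projective complex representation of $\Gal(\bar k/k)$ lifts to a linear one. We obtain a finite Galois extension $M/k$ containing $K$, with group $\Gamma\subset GL_2(\mathbb{C})$, such that $Z=\Gal(M/K)$ is the group of scalars in $\Gamma$. Elements of $\Gamma$ with distinct non-trivial images in $G$ anticommute. Hence $[\Gamma,\Gamma]=\{\pm1\}$, and each $M/L_j$ is abelian. We write
$$(\,\cdot\,)_v:k_v^*\to G,\qquad \rho_v:K_v^*\to Z,\qquad \rho_{L_j,v}:(L_j\otimes_kk_v)^*\to\Gal(M/L_j)$$
for the local Artin maps.

Let $S_0$ consist of the archimedean places and of those ramified in $M$. A place $v\notin S_0$ is \emph{split} if it splits completely in $K$, and \emph{non-split} otherwise. Let $\Fr_v\in\Gamma$ be a Frobenius element. For a finite set $S\supset S_0$, let $\cN_S$ be the group of those $c\in k^*$ which have even valuation at all non-split $v\notin S$. These are the elements which are local norms from $K$ outside $S$. Define a homomorphism
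$$\theta_S:\cN_S\to Z,\qquad \theta_S(c)=\prod_{v\notin S}\Fr_v^{v(c)}.$$
Each factor is a scalar, hence is independent of the choice of $\Fr_v$. We put $\cN=\cN_{S_0}$ and $\theta=\theta_{S_0}$. The next lemma is a form of Tate's description of the obstruction to the Hasse norm principle \cite[\S11.4]{Tate}.

\begin{lem}\label{sign}
Let $c\in\cN_S$ and, for $v\in S$, let $y_v\in K_v^*$ have norm $c$. Then $\varepsilon=\theta_S(c)\prod_{v\in S}\rho_v(y_v)$ equals $\pm1$. If $\varepsilon=1$, there are elements of $K^*$ of norm $c$ arbitrarily close to $(y_v)_{v\in S}$.
\end{lem}

\begin{proof}
Complete $(y_v)_{v\in S}$ to an id\`ele $y$ of norm $c$. For $v\notin S$ we have $\rho_v(y_v)=\Fr_v^{v(c)}$. Thus $\varepsilon$ is the image of $y$ under the Artin map $\rho:C_K\to Z$ on the id\`ele class group. The class of $y$ lies in the kernel $C_K^1$ of the norm $C_K\to C_k$.

We have $\rho(C_K^1)=\{\pm1\}$. Indeed, for $z\in C_K$ the image of $\rho(z)$ in $\Gamma/\{\pm1\}$ is the Artin symbol of $N_{K/k}(z)$, which gives one inclusion. If $\rho(z)=-1$, then $N_{K/k}(z)=N_{M/k}(z')$ for some $z'\in C_M$, and $z/N_{M/K}(z')$ is an element of $C_K^1$ with image $-1$.

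Let $I_G$ be the augmentation ideal. As $Z$ is central, $\rho$ kills $I_GC_K$. By Tate's theorem,
$$C_K^1/I_GC_K=\hat H^{-1}(G,C_K)\simeq\hat H^{-3}(G,\Z)\simeq\Z/2\Z.$$
So if $\varepsilon=1$, then $y=x\prod_{\sigma\in G}\sigma(z_\sigma)/z_\sigma$ with $x\in K^*$ and id\`eles $z_\sigma$. It remains to approximate the $z_\sigma$ above $S$ by elements of $K^*$.
\end{proof}

\begin{lem}\label{norm}
Let $L$ be one of the $L_j$, and let $w\in L^*$ satisfy $N_{L/k}(w)\in\cN_S$. Let $n$ be the number of non-split places $v\notin S$ which decompose in $L$ and above which the valuations of $w$ are odd. Then
$$\theta_S(N_{L/k}(w))\prod_{v\in S}\rho_{L,v}(w)=(-1)^n.$$
\end{lem}

\begin{proof}
Let $v\notin S$. If $v$ is split, or is inert in $L$, then $\rho_{L,v}(w)=\Fr_v^{v(N_{L/k}(w))}$. Otherwise the two places of $L$ above $v$ have Frobenius elements $\Fr_v$ and $-\Fr_v$. The valuations $i,i'$ of $w$ at these places have the same parity, and $\rho_{L,v}(w)=(-1)^{i'}\Fr_v^{i+i'}$. The lemma now follows from reciprocity for $M/L$.
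\end{proof}

\subsubsection{Schinzel's hypothesis}
We use the hypothesis through its homogeneous consequence $(\mathrm{HH}_1)$, see \cite[Lem.~7.1]{SD} and \cite[\S9.2]{HW}. Let $D_0,\ldots,D_n\in k[\lambda,\mu]$ be pairwise coprime irreducible forms. Let $S'$ be a sufficiently large finite set of places, and let $(\lambda_v,\mu_v)\in k_v^2\setminus\{0\}$ for $v\in S'$. Then there is a pair $(\lambda,\mu)$ of $S'$-integers such that:
\begin{itemize}
\item at the finite places of $S'$, it is arbitrarily close to $(\lambda_v,\mu_v)$;
\item at the archimedean places, $[\lambda:\mu]$ is arbitrarily close to $[\lambda_v:\mu_v]$, and at the real places $\lambda\lambda_v+\mu\mu_v>0$;
\item each $D_i(\lambda,\mu)$ is a unit outside $S'$, except possibly at one place, where it is a uniformizer.
\end{itemize}

Let $\Delta_1,\ldots,\Delta_n\in k[t_1,\ldots,t_m]$ be pairwise coprime irreducible polynomials, and let $U\subset\A^m$ be the locus where none of them vanishes. For finite $v$, call $\bt\in U(k_v)$ \emph{integral} if its coordinates are integral and all the $\Delta_i(\bt)$ are units.

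\begin{lem}\label{schinzel}
Let $S\supset S_0$ be a finite set such that $U(k_v)$ has an integral point for every $v\notin S$. Let $\bt_v\in U(k_v)$, for $v\in S$, satisfy $\prod_{v\in S}(\Delta_i(\bt_v))_v=1$ for all $i$. Then there is $\bt\in U(k)$, arbitrarily close to $(\bt_v)_{v\in S}$, which is integral at every non-split place outside $S$.
\end{lem}

\begin{proof}
Choose $\mathbf p\in U(k)$ close to the $\bt_v$. Let $S_1$ be the finite set of places outside $S$ where $\mathbf p$ is not integral. For a vector $\mathbf q$ of indeterminates, the polynomials $\Delta_i(\mathbf p+r(\mathbf q-\mathbf p))$ are irreducible and pairwise coprime in $k[\mathbf q,r^{\pm1}]$. They are not divisible by $r$, so the same holds in $k(\mathbf q)[r]$. By Hilbert's irreducibility theorem with weak approximation \cite{Eke}, we can specialize $\mathbf q$ to a point of $U(k)$ which is integral at $S_1$, keeping these polynomials irreducible and pairwise coprime. Let $D_i(\lambda,\mu)$ be their homogenizations, with $r=\lambda/\mu$, and let $D_0=\mu$.

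Apply $(\mathrm{HH}_1)$ with a large set $S'\supset S\cup S_1$, taking $(\lambda_v,\mu_v)=(1,1)$ on $S_1$ and $(0,1)$ on $S'\setminus S_1$. The point $\bt=\mathbf p+(\lambda/\mu)(\mathbf q-\mathbf p)$ is close to the $\bt_v$ and is integral at $S'\setminus S$. Since $(\mu)_v=1$ for $v\in S'$, we get $\prod_{v\in S'}(D_i(\lambda,\mu))_v=1$ for $0\leq i\leq n$. By reciprocity, the exceptional place of $D_i(\lambda,\mu)$, if there is one, is split. Hence $\bt$ is integral at the non-split places outside $S'$.
\end{proof}

\subsubsection{Rigid functions}\label{rigid}
Let $\cF$ be the multiplicative group of functions $F\in k(t)$ with $F(\infty)=1$. A \emph{test set} is a set of the form
$$\cU=\{r\in k:\ r\in\Omega_v\text{ for }v\in S,\ \text{and }F_1(r),\ldots,F_n(r)\in\cN\},$$
where $S\supset S_0$ is finite, $\Omega_v$ is an open neighborhood of $\infty$ in $\mathbb{P}^1(k_v)$, and $F_i\in\cF$. The intersection of two test sets is a test set.

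Every test set is Zariski dense in the Weil restriction $R_{k/\Q}\A^1$. To see this, enlarge $S$ and apply Lemma \ref{schinzel} to the monic irreducible factors $\Delta$ of the numerators and denominators of the $F_i$. For $v\in S$ take as local point a large square $r_v\in k_v$. Then each $\Delta(r_v)$ is a square and each $F_i(r_v)$ is close to $1$, so the lemma yields elements of $\cU$. At the archimedean places $r_v$ may vary in an open set, so the closure of $\cU$ in $k\otimes_\Q\mathbb{R}$ has non-empty interior.

We call $F\in\cF$ \emph{rigid} if there is a test set $\cU$ such that $F(r)\in\cN$ and $\theta(F(r))=1$ for all $r\in\cU$. Rigid functions form a subgroup of $\cF$. If $F$ is rigid with test set $\cU$, then
\begin{equation}\label{move}
F\Big(u+\frac{y}{t-x}\Big)\Big/F(u)\quad\text{is rigid for all }u\in\cU,\ x\in k,\ y\in k^*.
\end{equation}
Indeed, put $h(t)=u+y/(t-x)$. The functions $(F_i\circ h)/F_i(u)$ and sufficiently small neighborhoods of $\infty$ define a test set which $h$ maps into $\cU$, and $\theta(F(u))=1$.

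Let $\mathcal D$ be the $\F_2$-vector space with basis the free closed points of $\A^1_k$. Let $E(F)\in\mathcal D$ be the sum of the free points at which $F$ has odd order. Then $E:\cF\to\mathcal D$ is a homomorphism. We also regard $E(F)$ as a reduced divisor. Its degree is even, because points which are not free have even degree. We have
\begin{equation}\label{kernel}
E(F)=0\quad\Longrightarrow\quad F=\prod_{j=1}^3N_{L_j/k}(w_j)\ \text{ with }w_j\in L_j(t),\ w_j(\infty)=1.
\end{equation}
Indeed, factoring $F$ gives such an expression in which $w_j$ is a quotient of monic polynomials, of some degree $d_j$. As $\sum d_j=0$, we may replace $w_j$ by $t^{-d_j}w_j$.

\begin{prop}\label{key}
Let $F\in\cF$ with $E(F)\neq0$. Then $F$ is not rigid in each of the following cases:
\begin{itemize}
\item[(1)] all points of $E(F)$ have degree at most $2$;
\item[(2)] $E(F)$ has degree at most $6$.
\end{itemize}
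\end{prop}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}
Let $P_i$ be the irreducible factors of $P$, and let $U\subset\A^m$ be given by $P\neq0$. After scaling $R$ we can write
$$P=R\prod_{j=1}^3N_{L_j/k}(W_j),\qquad W_j\in L_j[t_1,\ldots,t_m].$$
Suppose given an adelic point of $X$ orthogonal to $\Br(X)$, to be approximated at a finite set $S\supset S_0$. Enlarge $S$ so that, for $v\notin S$, the set $U(k_v)$ has integral points and $R$ and the $W_j$ take unit values at all such points.

We use Harari's formal lemma \cite{Har}, \cite[Thm.~13.4.3]{CTSk}. Given finitely many classes in $\Br(V)$, it allows us to enlarge $S$ and to choose $(\bt_v,x_v)\in V(k_v)$ for $v\in S$, close to the given points at the original places, so that the invariants of each class sum to zero over $S$. We apply it to the classes
$$(P_i,\chi),\qquad \textup{Cores}_{K/k}(\bx,\psi),\qquad \textup{Cores}_{L_j/k}(W_j,\psi_j),$$
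where $\chi$, $\psi$, $\psi_j$ run over the characters of $G$, $Z$, $\Gal(M/L_j)$. This gives
\begin{equation}\label{formal}
\prod_{v\in S}(P_i(\bt_v))_v=1,\qquad\prod_{v\in S}\rho_v(x_v)=1,\qquad\prod_{v\in S}\rho_{L_j,v}(W_j(\bt_v))=1.
\end{equation}

If $R$ involves $t_1$, we add some places to ensure an irreducibility condition, as in \cite{Eke}. Let $\mathfrak G$ be the Galois group over $k(t_2,\ldots,t_m)$ of the field generated by $K$ and the roots of $R$ in $t_1$. By Hilbert's theorem, choose $\bt^\circ\in U(k)$ such that $R(T,t_2^\circ,\ldots,t_m^\circ)$ is separable of full degree and the specialized Galois group is still $\mathfrak G$. For each conjugacy class of $\mathfrak G$, choose a place outside $S$ at which $\bt^\circ$ is integral and the Frobenius of this specialization lies in that class. Add these places to $S$, with $\bt_v=\bt^\circ$ and with $x_v$ a unit of norm $P(\bt^\circ)$. This preserves \eqref{formal}. For any $\bt\in U(k)$ close to the $\bt_v$, the specialized group meets every conjugacy class, so it equals $\mathfrak G$. Therefore $R(T,t_2,\ldots,t_m)$ is non-constant and separable, and its roots generate free extensions of $k$.

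By Lemma \ref{schinzel} there is $\bt\in U(k)$ close to the $\bt_v$ with $P(\bt)\in\cN_S$. For any such $\bt$ we can choose $y_v\in K_v^*$ of norm $P(\bt)$ close to $x_v$, for $v\in S$. By Lemma \ref{sign} and \eqref{formal} we have $\theta_S(P(\bt))=\pm1$, and if this sign is $+1$ we obtain the required rational point.

If $R$ is constant, the sign is $+1$ by Lemma \ref{norm} and \eqref{formal}. Suppose then that $R$ involves $t_1$ and that the sign is $-1$. Put
$$F(t)=P(t_1+1/t,t_2,\ldots,t_m)/P(\bt)\in\cF.$$
A norm from $L_j(t)$ has even order at every free point. Hence $E(F)$ consists of the points $1/(\alpha-t_1)$, where $\alpha$ runs over the roots of $R(T,t_2,\ldots,t_m)$, together with the point $0$ if the number of roots is odd. By Proposition \ref{key}, the function $F$ is not rigid. So there is $r\in k$, arbitrarily close to $\infty$ at $S$, with $F(r)\in\cN$ and $\theta_S(F(r))=\theta(F(r))\neq1$. The point $\bt'=(t_1+1/r,t_2,\ldots,t_m)$ is again close to the $\bt_v$, and $P(\bt')=P(\bt)F(r)\in\cN_S$. Its sign differs from $-1$, so it is $+1$.
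\end{proof}

\subsection{Divisors of degree at most six}\label{sextic}

\begin{proof}[Proof of Proposition \ref{key}(2)]
Suppose that $F$ is rigid. If $E(F)$ has degree $2$, then the product of two of the functions \eqref{move}, for general values of $x$, is rigid with a divisor of degree $4$. So we may assume that the degree is $4$ or $6$. Let $f$ be the monic polynomial defining $E(F)$, multiplied in the first case by the square of a monic linear polynomial prime to it. Then $f$ is a monic sextic and $E(t^{-6}f)=E(F)$. Fix a simple root $a$ of $f$. The field $k(a)$ is free.

\medskip
\noindent\textit{General position.}
Write $f=A^2-B$, where $A$ is a monic cubic and $\deg B\leq2$. Let $B_2$ be the coefficient of $t^2$ in $B$, and write $A(a+T)=T^3+A_2T^2+A_1T+A_0$. Put
\begin{align*}
\Theta(g)&=5g^4-4A_2g^3+4A_1g^2-8A_0g+4B_2,\\
\Xi(z)&=z^3+4A_1z^2+4B_2z-(A_2z+2A_0)^2.
\end{align*}
We may assume that
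\begin{equation}\label{general}
\Theta\text{ is not a square in }\bar k[g],\quad\text{and}\quad\Xi\text{ has three distinct non-zero roots.}
\end{equation}
Indeed, by \eqref{move} we may replace $(F,f,a)$ by
$$\big(F(u+1/t)/F(u),\ \ t^6f(u+1/t)/f(u),\ \ 1/(a-u)\big)$$
for infinitely many $u\in k$. Both conditions in \eqref{general} are Zariski open in $(f,a)$, and invariant under affine changes of $t$ followed by rescaling $f$ to be monic. It therefore suffices to check each of them in one limit. When $u$ tends to a simple root other than $a$, the new pair tends, after an affine change, to $(t^5(t+1),0)$. There
$$(A_2,A_1,A_0,B_2)=(\tfrac12,-\tfrac18,\tfrac1{16},\tfrac5{64}),\qquad\Theta=(g-\tfrac12)^2(5g^2+3g+\tfrac54).$$
When $u$ tends to $a$, it tends to $(t(t+1)^5,0)$. There
$$(A_2,A_1,A_0,B_2)=(\tfrac52,\tfrac{15}8,\tfrac5{16},\tfrac5{64}),\qquad\Xi=(z-\tfrac54)(z^2+\tfrac52z+\tfrac5{16}).$$
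This justifies \eqref{general}. Now let $\cU$ be a test set for $F$, defined by functions $F_i$ and neighborhoods $\Omega_v$. By \eqref{kernel} we can write $F=t^{-6}f\prod_jN_{L_j/k}(w_j)$ with $w_j(\infty)=1$. We shall find $r\in\cU$ with $\theta(F(r))=-1$.

\medskip
\noindent\textit{A parametrization.}
For indeterminates $g,d$, put $Y(t)=A(t)+\frac12g^2t+d$. Then
$$Y^2-f=g^2q,\qquad q=C^2-\ell,$$
where $q=t^4+q_3t^3+\cdots+q_0$, the polynomial $C=t^2+\frac12q_3t+C_0$ has $C_0=(4q_2-q_3^2)/8$, and $\ell=\ell_1t+\ell_0$. All coefficients lie in $k[g^{\pm2},d]$. Put $\tau=-\ell_0/\ell_1$. Then
\begin{equation}\label{param}
f(\tau)=Y(\tau)^2-g^2C(\tau)^2.
\end{equation}
Put $w=\tau^{-3}(Y(\tau)+gC(\tau))$. For a fixed $g\neq0$, the coefficient $q_3$ has degree $1$ in $d$, the coefficients $q_2,q_1$ have degree at most $1$, and $q_0$ has degree $2$. So $C_0$, $\ell_1=q_3C_0-q_1$ and $\ell_0=C_0^2-q_0$ have degrees $2$, $3$ and $4$. Consequently
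\begin{equation}\label{limit}
\tau\to\infty\quad\text{and}\quad w\to1\qquad\text{as }d\to\infty.
\end{equation}

Expanding in powers of $t-a$, with $d_a=d+\frac12g^2a$, we find $Y(a)=A_0+d_a$ and
\begin{equation}\label{C}
8g^4C(a)=g^6+4A_1g^4+4B_2g^2-(2d_a-A_2g^2)^2.
\end{equation}
These two formulas do not use $f(a)=0$, and hold at any point with the corresponding Taylor coefficients of $A$. They give
$$H(g,d):=8g^3\big(Y(a)-gC(a)\big)=(2d_a-A_2g^2+2g^3)^2-g^2\Theta(g).$$
By \eqref{general}, the polynomial $H$ is irreducible over $\bar k$. It is not proportional to $H(-g,d)$. Put $H^*=H(g,d)H(-g,d)$. As $f(a)=0$, we have $g^2\ell(a)=g^2C(a)^2-Y(a)^2$, whence
\begin{equation}\label{tau}
\tau-a=-\frac{H^*}{64g^8\ell_1}.
\end{equation}

Choose $g_0$ such that $g_0^2$ is a root of $\Xi$ of odd degree over $k(a)$. The field $k(a,g_0)$ contains at most one of the $L_j$. Hence for one of them, say $L=k(\sqrt b)$, the field $k'=L(a,g_0)$ does not contain $K$. We substitute $g=\gamma\sqrt b$ and work on the affine plane over $k$ with coordinates $(\gamma,d)$. Then $\tau\in k(\gamma,d)$ and $w\in L(\gamma,d)$, and \eqref{param} gives
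\begin{equation}\label{product}
F(\tau)=N_{L/k}(w)\prod_jN_{L_j/k}(w_j(\tau)).
\end{equation}
Since $\sqrt b\notin k(a)$, the polynomial $H^*$ is irreducible in $k(a)[\gamma,d]$.

Let $O$ be the $k'$-point given by $g=g_0$ and $d_a=-A_0$. At $O$ we have $Y(a)=C(a)=0$, so that $\ell_1=-q'(a)=f'(a)/g_0^2\neq0$. Thus $\tau$ is regular at $O$, with value $a$.

Let $\Pi$ run over the minimal polynomials over $k$ of $0$, of the roots of $f$, and of the zeros and poles of the $F_i$ and $w_j$. Let $\Delta_1,\Delta_2,\ldots\in k[\gamma,d]$ be the distinct irreducible factors of $\gamma$ and of the numerators of $\ell_1$ and of the $\Pi(\tau)$. Let $U$ be the complement of their zero loci. The functions $F_i(\tau)$, $w_j(\tau)$ and $w$ are invertible on $U_K$. By \eqref{tau} and the irreducibility of $H^*$,
\begin{equation}\label{factors}
\text{each $\Delta_l$ is a power of $H^*$ times a polynomial not vanishing at $O$.}
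\end{equation}

\medskip
\noindent\textit{Local points.}
Choose $\gamma_1\in k^*$ such that no $\Delta_l(\gamma_1,d)$ vanishes identically, and scale the $\Delta_l$ so that these polynomials in $d$ are monic. Let $S$ be a finite set containing the places which occur in the definition of $\cU$. Take it so large that outside $S$ the variety $U$ has integral points, and that $F_i(\tau)$, $w_j(\tau)$, $w$ are units at all such points. For $v\in S$ take the point $(\gamma_1,d_v)$, with $d_v$ a large square. There each $\Delta_l$ is a square. By \eqref{limit}, the value of $\tau$ is close to $\infty$, and those of $F_i(\tau)$, $w_j(\tau)$, $w$ are close to $1$.

As $k'$ does not contain $K$, Chebotarev's theorem gives infinitely many non-split places $p\notin S$ with $k'\subset k_p$. We choose one outside a finite set, so that all the data above are integral at $p$ and the finitely many non-zero quantities involved are units. Let $\pi$ be a uniformizer of $k_p$. By Hensel's lemma there is $t_0\equiv a$ with $f(t_0)=\pi^2$, and $t_0-a$ has valuation $2$. The equation $Y(t_0)=\pi$ expresses $d$ in terms of $g$. By \eqref{C} at $t_0$, the equation $8g^4C(t_0)=0$ then reduces modulo $\pi$ to $\Xi(g^2)=0$, of which $g_0$ is a simple root. We obtain a $k_p$-point congruent to $O$ at which
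$$Y(t_0)=\pi,\qquad C(t_0)=q(t_0)=0,\qquad\text{and hence}\qquad\tau=t_0.$$
At this point $H^*$ has valuation $2$ by \eqref{tau}, so every $\Delta_l$ has even valuation by \eqref{factors}. The minimal polynomial of $a$ is irreducible over $K$. Each of the functions $t$, $F_i$, $w_j$ is therefore a power of this polynomial times a function which is a unit at $t_0$ at all places above $p$. So their valuations at $t_0$ are even. Finally $w=\pi/t_0^3$ has odd valuation at both places of $L$ above $p$.

\medskip
\noindent\textit{Conclusion.}
All the symbols $(\Delta_l)_v$ are trivial at the chosen points, for $v\in S\cup\{p\}$. Lemma \ref{schinzel} gives a point of $U(k)$ close to them and integral at the other non-split places. Let $r$ be the value of $\tau$ at this point. Then $r\in\cU$. By Lemma \ref{norm}, applied with $S_0$, we have $\theta(N_{L_j/k}(w_j(r)))=1$ and $\theta(N_{L/k}(w))=-1$, the only contribution coming from $p$. By \eqref{product} we get $\theta(F(r))=-1$, a contradiction.
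\end{proof}

\subsection{Points of degree at most two}\label{quadratic}

\begin{proof}[Proof of Proposition \ref{key}(1)]
Suppose that $F$ is rigid, with test set $\cU$, and write $E(F)=z_1+\cdots+z_s$. By part (2) we have $s\geq2$. Let $Q_i=(t-a_i)(t-\bar a_i)$ be the minimal polynomial of $z_i$, or its square if $z_i$ is rational. The homography in \eqref{move} pulls $a_i$ back to
$$x+\frac{y}{a_i-u}=\eta_i\bar a_i+x-u\eta_i,\qquad\text{where }\eta_i=\frac{y}{Q_i(u)}.$$
Let $\mathcal R\subset\mathcal D$ be the image under $E$ of the group of rigid functions. Let $\phi_i(\eta,x)\in\mathcal D/\mathcal R$ be the class of the closed point $\eta z_i+x$. By \eqref{move} we have $\sum_i\phi_i(\eta_i,x-u\eta_i)=0$ for all $u\in\cU$, $x\in k$ and $y\in k^*$. The lemma below shows that $\mathcal R$ contains the sum of two distinct points $\eta z_i+x$ and $\eta z_i+x'$. This divisor has degree $2$ or $4$, which contradicts part (2).
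\end{proof}

\begin{lem}\label{functional}
Let $Q_1,\ldots,Q_s\in k[t]$, with $s\geq2$, be pairwise coprime of degree $2$. Let $\cU\subset k$ be Zariski dense in $R_{k/\Q}\A^1$ and contain no root of any $Q_i$. Let $\phi_1,\ldots,\phi_s$ be maps from $k^*\times k$ to an $\F_2$-vector space such that
$$\sum_{i=1}^s\phi_i\Big(\frac{y}{Q_i(u)},\ x-\frac{uy}{Q_i(u)}\Big)=0\qquad\text{for all }u\in\cU,\ x\in k,\ y\in k^*.$$
Then for some $i$ and $\eta$ the map $x\mapsto\phi_i(\eta,x)$ is not injective.
\end{lem}

\begin{proof}
Put $n=[k:\Q]$. Choose $e\geq1$ with $(e!)^2\geq2^n(2s^4)^{2e}$, and put $D=4es^4$. We shall use $D$ values of $u$.

\medskip
\noindent\textit{Choice of the values of $u$.}
Let $i\neq i'$ and $\beta=Q_i/Q_{i'}$. A \emph{word} is a sequence $\omega=(\nu_1,\ldots,\nu_{2e})$ of distinct elements of $\{1,\ldots,D\}$. Its \emph{type} is the pair formed by the set of its entries in odd positions and the set of its entries in even positions. Define rational functions of $u_1,\ldots,u_D$ by
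$$b_0=1,\qquad b_l=b_{l-1}\,\beta(u_{\nu_l})^{(-1)^{l-1}},\qquad\Phi_\omega=\sum_{l=1}^{2e}u_{\nu_l}(b_l-b_{l-1}).$$
The function $b_{2e}$ depends only on the type. We claim that $u_1,\ldots,u_D\in\cU$ can be chosen so that the following holds.
\begin{itemize}
\item[$(\star)$] For all $i\neq i'$ and any $2^n$ distinct words of the same type, the differences of the corresponding numbers $\Phi_\omega$ span $k$ over $\Q$.
\end{itemize}
Fix $i$, $i'$ and such a set of words. For each index $\nu$ occurring in them, put $\beta_\nu=\beta(u_\nu)^{\pm1}$, with the sign prescribed by the type. As $\beta$ has degree $2$, the functions $1$, $\beta_\nu$ and $u_\nu(\beta_\nu-1)$ are linearly independent over $k$. Hence so are the products
$$u_\nu(\beta_\nu-1)\prod_{\mu\in I}\beta_\mu\qquad(\nu\notin I).$$
The function $\Phi_\omega$ is the sum of the products with $(\nu,I)=(\nu_l,\{\nu_1,\ldots,\nu_{l-1}\})$. Thus distinct words give distinct vectors with coordinates in $\{0,1\}$. An affine subspace of dimension less than $n$ contains fewer than $2^n$ such vectors. So there are $n$ differences $f_1,\ldots,f_n$ of the $\Phi_\omega$ which are linearly independent over $k$.

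Their values at $\mathbf u\in k^D$ span $k$ over $\Q$ if $\det(\sigma(f_l(\mathbf u)))_{\sigma,l}\neq0$, where $\sigma$ runs over the embeddings of $k$ in $\bar\Q$. On $R_{k/\Q}\A^D$ over $\bar\Q$, this determinant becomes $\det(f_l^\sigma(\mathbf u_\sigma))$, with independent sets of variables $\mathbf u_\sigma$. It is not identically zero, since the values of each row span $\bar\Q^n$. So $(\star)$ is implied by finitely many non-empty Zariski open conditions. As $\cU^D$ is Zariski dense, the claim follows.

\medskip
\noindent\textit{A finite system of relations.}
Taking a large box in the finitely generated group spanned by the $Q_i(u_\nu)$, we find a non-empty finite set $Y\subset k^*$ such that
$$\Big|\bigcup_{\nu=1}^D Q_i(u_\nu)^{-1}Y\Big|\leq2|Y|\qquad\text{for every }i.$$
Call a pair $(y,\nu)\in Y\times\{1,\ldots,D\}$ an \emph{edge}, with \emph{label} $\nu$ and with the $s$ \emph{vertices} $(i,y/Q_i(u_\nu))$. An edge is determined by its label and any one of its vertices. There are $D|Y|$ edges and at most $2s|Y|$ vertices. Repeatedly delete a vertex which lies on fewer than $D/2s$ of the remaining edges, together with those edges. Fewer than $D|Y|$ edges are deleted in all. We are left with a non-empty system, with vertex set $\cV$, in which each vertex lies on at least $D/2s$ edges.

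Let $J\subset k$ be the additive group generated by $1$ and by all $u_\nu\eta$ with $(i,\eta)\in\cV$. Let $\Lambda=\F_2[J]$ be its group algebra, with basis $(T^x)_{x\in J}$. Let $\mathcal M$ be the $\Lambda$-module with generators $m_{i,\eta}$, for $(i,\eta)\in\cV$, and with one relation
\begin{equation}\label{edge}
\sum_{i=1}^sT^{-u_\nu\eta_i}\,m_{i,\eta_i}=0,\qquad\eta_i=y/Q_i(u_\nu),
\end{equation}
for each remaining edge $(y,\nu)$. By hypothesis, $T^xm_{i,\eta}\mapsto\phi_i(\eta,x)$ defines an $\F_2$-linear map on $\mathcal M$. As $J$ is infinite, it suffices to show that $\mathcal M$ is a finite set.

\medskip
\noindent\textit{Finiteness of $\mathcal M$.}
Suppose that $\mathcal M$ is infinite. It is a finitely generated module over a finitely generated $\F_2$-algebra, so its support contains a prime which is not maximal. Let $\kappa$ be the residue field of this prime. Since $\mathcal M\otimes_\Lambda\kappa\neq0$, the system \eqref{edge} has a non-zero solution $(\xi_{i,\eta})$ in $\kappa$. Some $T^x\in\kappa$ is transcendental over $\F_2$, so $\kappa$ has a discrete valuation $\val$ which is non-zero on it. Extend $x\mapsto\val(T^x)$ to a non-zero $\Q$-linear form $\lambda:k\to\Q$.

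Let $\cV'$ be the set of vertices where $\xi\neq0$. At least $|\cV'|D/2s^2$ edges meet $\cV'$. In the relation attached to such an edge, the smallest valuation is attained twice. So the edge has two vertices $(i,\eta)$ and $(i',\eta')$ in $\cV'$, with $i<i'$, such that
\begin{equation}\label{tie}
\val(\xi_{i',\eta'})-\val(\xi_{i,\eta})=\lambda\big(u_\nu(\eta'-\eta)\big),\qquad\eta'=\eta\,\frac{Q_i(u_\nu)}{Q_{i'}(u_\nu)}.
\end{equation}
One pair $(i,i')$ occurs for at least $|\cV'|D/s^4=4e|\cV'|$ edges. Fix this pair, and regard these edges as forming a bipartite multigraph on $\cV'$. Deleting vertices as before, we obtain a non-empty subgraph in which all degrees are at least $4e$.

Fix a vertex $(i,\eta)$ of this subgraph. The edges at any vertex have distinct labels, so at least $(2e)^{2e}$ walks of length $2e$ with distinct labels start at $(i,\eta)$. Each walk is determined by its word of labels. The number of types is at most $D^{2e}/(e!)^2\leq2^{-n}(2e)^{2e}$. Hence $2^n$ of these walks have the same type, and they all end at the same vertex $(i,\eta b_{2e})$. Summing \eqref{tie} along the walk with word $\omega$ gives
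$$\val(\xi_{i,\eta b_{2e}})-\val(\xi_{i,\eta})=\lambda(\eta\,\Phi_\omega).$$
The left side does not depend on $\omega$. By $(\star)$, the form $\lambda$ vanishes on $\eta k=k$, a contradiction.
\end{proof}

This completes the proofs of Proposition \ref{key} and Theorem \ref{main}.

\section{A remark on further generalizations}\label{generalizations}

The hypotheses on $R$ were used only in order to apply Proposition \ref{key}. Thus the Question would have a positive answer for every $P$ if one could show that $E(F)=0$ for every rigid function $F$. We cannot prove this. The counting in \S\ref{quadratic} works because the images of a point of degree at most $2$ under homographies lie in a single orbit of the affine group. This fails in higher degree.

\begin{prop}
Let $z\in\A^1_k$ be a closed point of degree at least $3$, and put $h_u(t)=u+1/t$. An orbit of the affine group contains $h_u^{-1}(z)$ for only finitely many $u\in k$.
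\end{prop}

\begin{proof}
If $h_u^{-1}(z)=\alpha(h_{u'}^{-1}(z))$ with $\alpha$ affine, then $h_u\alpha h_{u'}^{-1}$ stabilizes $z$ and sends $u'$ to $u$. The stabilizer in $PGL_2$ of a finite set of at least three points is finite.
\end{proof}

For arbitrary $P$, the argument does prove the conclusion away from one place $v_0$ if $K_{v_0}$ is a field. In particular, the Brauer--Manin obstruction is then the only one to the Hasse principle. Indeed, the decomposition group at $v_0$ contains two anticommuting elements. The proof of Lemma \ref{sign}, with local class field theory in place of the global one, gives $y\in K_{v_0}^*$ of norm $1$ with $\rho_{v_0}(y)=-1$. Multiplying $y_{v_0}$ by $y$ corrects the sign in \S\ref{mainproof}. No such place exists for fields such as $\Q(\sqrt{13},\sqrt{17})$, for which Proposition \ref{key} is needed even to find one rational point by this method.

Finally, for another abelian group $G$ the sign of Lemma \ref{sign} is replaced by an element of $\hat H^{-3}(G,\Z)\simeq\bigwedge^2G$. Our method shows that an obstruction is not constant. This forces it to vanish somewhere only when it takes values in a group of order $2$.

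\end{document}
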